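# Short proofs of error control for power-enhanced multiple decision functions, with a correction at the global null

Claude

*Autonomous unpublished manuscript*

**Abstract.** Peña, Habiger and Wu (2011) constructed two compound multiple testing procedures from optimally allocated test sizes. They stated that the first controls the family-wise error rate (FWER) and that the second, under a size condition, controls the false discovery rate (FDR). We prove the FWER theorem in full, and the FDR theorem whenever at least one null hypothesis is false. Each proof takes a few lines and works under weaker assumptions than the original. No martingale or optional sampling theorem is used. The remaining case of the FDR theorem cannot be proved, because it is false. For every number $M\ge2$ of hypotheses and every level $q\in(0,1)$, we give a Bernoulli problem that satisfies all its assumptions and has FDR above $q$ when every null hypothesis is true. For fixed $q$ the largest possible excess is of exact order $M^{-2}$, and a preliminary Simes test removes it.

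*AMS subject classifications.* Primary 62F03; secondary 62J15.

*Key words and phrases.* False discovery rate, family-wise error rate, leave-one-out argument, multiple decision function, ROC function, Simes identity.

## 1. Introduction and motivation

When many hypotheses are tested together, the individual tests rarely have the same power, so it may be wasteful to give them the same size. Peña, Habiger and Wu [12] choose the sizes to maximize total power subject to a weak FWER level $\alpha$, and then let the data select $\alpha$. A first-crossing rule gives a multiple decision function (MDF) $\delta_S^*$ that extends the sequential Šidák procedure. A last-crossing rule gives an MDF $\delta_F^*$ that extends the Benjamini–Hochberg (BH) procedure [3]. We regard their Theorem 7.1, on FDR control by $\delta_F^*$, as the main theorem. We also treat their Theorem 6.1, on strong FWER control by $\delta_S^*$.

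The original proofs are in a supplement to [12]. Our comparison is with the versions in the same authors' preprint [13], which reports following that supplement closely. There the FDR proof builds a continuous-time reverse martingale, applies optional sampling, and handles the global null separately through an inequality of Hoeffding. The FWER proof compares the crossing times of two stochastic processes and conditions on one of them.

Our proofs use two classical ideas instead. For the FWER, it is Holm's [11] comparison of a step-down rule with a fixed cutoff determined by the true nulls. For the FDR, it is the leave-one-out device of replacing one $p$-value by zero; see [4, 8] and the exposition [16]. The closest uses of that device are in [14], for level-dependent weights, and [7, 9], for heterogeneous null distributions. Our FDR bound is the analogue of the first step-up bound of [7], with the sum restricted to true nulls as in [9]. It could also be derived from the two sufficient conditions of [5]. We claim no new probabilistic principle. The saving over these routes comes from applying the device directly to the last crossing. No ordered or generalized $p$-values, critical constants, decomposition by the number of rejections, or dependency lemma are then needed.

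Step-up rules calibrated by an average null distribution, such as that of [10], are known to be capable of exceeding their level [1, 2, 6]. An example with two weighted tests is already in [14]. Those examples choose the weights or null distributions freely. To contradict Theorem 7.1 of [12], the sizes must be optimal for an actual testing problem and must also satisfy the size condition. We supply such examples.

Section 2 fixes the setting and Section 3 recalls the optimal sizes. Sections 4 and 5 state the two control theorems. Section 6 deals with the global null, and Section 7 concludes. All proofs are in the supplement below. Its Part A contains the two main proofs and is independent of Sections 3 and 6.

## 2. Mathematical setting

Let $\mathcal M=\{1,\dots,M\}$. For each $m\in\mathcal M$, an observation $X_m$ is used to test a simple null $H_{m0}$ against a simple alternative. The joint law $Q$ belongs to a class $\mathcal Q$, and $\mathcal M_0=\mathcal M_0(Q)$ indexes the true nulls. In [12], the null observations are independent of each other and of the collection of nonnull observations. The law under which all nulls are true, called the global null, is denoted by $Q_0$.

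With an independent uniform randomizer attached to each $X_m$, the most powerful test of size $s$ is $I\{S_m\le s\}$, where $S_m\in[0,1]$ is its randomized $p$-value. The power $\rho_m(s)$ of this test is the receiver operating characteristic (ROC) function. The control theorems use only the following consequence of this model.

**Condition (P).** For each $m\in\mathcal M_0$, the variable $S_m$ is independent of $(S_j:j\ne m)$, and $\mathbf P_Q(S_m\le s)\le s$ for all $s\ge0$.

At level $\alpha$, the $m$th test receives size $\eta_m(\alpha)$. Sections 6 and 7 of [12] use the optimal sizes and assume them to be continuous and nondecreasing in $\alpha$. We allow any sizes satisfying the next condition.

**Condition (S).** Each $\eta_m:[0,1]\to[0,1]$ is nonrandom, continuous and nondecreasing, with $\eta_m(0)=0$.

Both conditions are assumed from Section 4 on. Write
$$
\eta_\bullet(\alpha)=\sum_{m\in\mathcal M}\eta_m(\alpha),\qquad
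T(\alpha)=\sum_{m\in\mathcal M}I\{S_m\le\eta_m(\alpha)\}.
$$
The FWER $R_0(\delta,Q)$ of an MDF $\delta$ is the probability that it rejects a true null. Its FDR $R_1(\delta,Q)$ is the expected proportion of true nulls among its rejections, with $0/0=0$.

## 3. Optimal *weak* FWER control

A size vector $x\in[0,1]^M$ is *optimal at level $\alpha$* if it maximizes $\sum_m\rho_m(x_m)$ subject to $\prod_m(1-x_m)\ge1-\alpha$. ROC functions of most powerful tests are continuous and concave. Thus the first two parts of the next proposition give the existence and uniqueness asserted in Theorems 4.1 and 4.2 of [12]. The third part is the usual Lagrangian sufficiency argument, which we need for the examples.

**Proposition 3.1.** *Let the $\rho_m$ be continuous and concave, and let $\alpha\in[0,1)$.*

*(i) An optimal vector at level $\alpha$ exists.*

*(ii) It is unique if every $\rho_m$ is strictly increasing on $[0,\alpha]$.*

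*(iii) Let $\lambda>0$, and suppose that each $x_m$ is the unique maximizer of $\rho_m(s)+\lambda\log(1-s)$ on $[0,1)$. Then $x$ is the unique optimal vector at level $1-\prod_m(1-x_m)$.*

## 4. *Strong* FWER control

Fix $q\in[0,1]$. The MDF $\delta_S^*(q)$ of [12] rejects $H_{m0}$ when $S_m\le\eta_m(\alpha^\dagger)$, where
$$
\alpha^\dagger=\inf\Big\{\alpha\in[0,1]:\prod_{m:\,S_m\ge\eta_m(\alpha)}[1-\eta_m(\alpha)]<1-q\Big\},\qquad \inf\varnothing=1. \tag{4.1}
$$
This rule is motivated in [12] as an estimate of the nonrandom level that an oracle knowing $\mathcal M_0$ would choose. The same oracle gives the proof: if it makes no false rejection, then $\alpha^\dagger$ does not exceed its level.

**Theorem 4.1.** *For all $q\in[0,1]$ and $Q\in\mathcal Q$, we have $R_0(\delta_S^*(q),Q)\le q$.*

This contains Theorem 6.1 of [12]. Unlike the proof in [13], ours does not use independence between null and nonnull $p$-values.

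## 5. *Strong* FDR control

The MDF $\delta_F^*(q)$ of [12] rejects $H_{m0}$ when $S_m\le\eta_m(\alpha^*)$, where
$$
\alpha^*=\sup\{\alpha\in[0,1]:\eta_\bullet(\alpha)\le qT(\alpha)\}. \tag{5.1}
$$
The set contains $0$. It also contains its supremum, since $\eta_\bullet$ is continuous and $T$ is nondecreasing. The *size condition at $Q$* is
$$
|\mathcal M_0(Q)|\,\eta_m(\alpha)\le\eta_\bullet(\alpha)\qquad\text{for all }m\in\mathcal M_0(Q),\ \alpha\in(0,1). \tag{5.2}
$$
Theorem 7.1 of [12] assumes (5.2) at every $Q\ne Q_0$ and concludes that $R_1(\delta_F^*(q),Q)\le q$ at every $Q$, including $Q_0$.

Lowering the $p$-value of a rejected hypothesis does not move the last crossing in (5.1). This observation yields the following result.

**Theorem 5.1.** *Let $q\in[0,1]$ and $Q\in\mathcal Q$. Suppose that constants $c_m\ge0$ satisfy $\eta_m\le c_m\eta_\bullet$ on $(0,1)$ for each $m\in\mathcal M_0(Q)$. Then*
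$$
R_1(\delta_F^*(q),Q)\le q\sum_{m\in\mathcal M_0(Q)}c_m .
$$
*In particular, $R_1(\delta_F^*(q),Q)\le q$ at every $Q$ satisfying (5.2).*

Theorem 5.1 gives the conclusion of Theorem 7.1 of [12] at every $Q\neq Q_0$. It also covers $Q_0$ when the sizes are equal, and so when $M=1$. Conservative null $p$-values are allowed, an extension that [13, Section 4.2] reports being unable to obtain by the martingale method.

For $M\ge2$, the hypothesis of [12] follows from
$$
(M-1)\max_{m\in\mathcal M}\eta_m(\alpha)\le\eta_\bullet(\alpha)\qquad\text{for all }\alpha\in[0,1]. \tag{5.3}
$$
The two are equivalent when $\mathcal Q$ contains every pattern of true and false nulls, as in the parameter space $\{0,1\}^M$ of [12]. To see this, apply (5.2) to the patterns with exactly one false null. Under (5.3), the choice $c_m=1/(M-1)$ gives
$$
R_1(\delta_F^*(q),Q)\le q\,\frac{|\mathcal M_0(Q)|}{M-1}\qquad\text{for all }Q\in\mathcal Q.
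$$
This improves on $q$ as soon as two nulls are false.

## 6. Restrictions at the global null

### 6.1. Bernoulli and Gaussian examples

At $Q_0$, the argument in [13, Section 4.2] compares the probability of $\{\eta_\bullet(\alpha)\le qT(\alpha)\}$ with its counterpart for equal sizes, for each fixed $\alpha$. It then infers the same comparison for the unions of these events over $\alpha$. That inference is invalid, and its conclusion can fail.

**Proposition 6.1.** *Let $M\ge2$ and $q\in(0,1)$. There is a problem with independent Bernoulli observations whose optimal sizes are unique and satisfy Condition (S) and (5.3), but for which*
$$
R_1(\delta_F^*(q),Q_0)\ \ge\ q+\frac{q^2(1-q)^3}{12M^2}.
$$

For $M=2$ and $q=1/2$, the construction has null success probability $13/16$ in both coordinates and alternative success probabilities $39/40$ and $117/136$. Its FDR at $Q_0$ is exactly $257/512$.

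The failure does not depend on discreteness. It also occurs in the Gaussian model of [12, Section 4.4] with $M=2$, where (5.3) holds automatically.

**Proposition 6.2.** *Consider two independent tests of $N(0,1)$ against $N(\gamma_m,1)$, where $\gamma_1>\gamma_2>0$, with the optimal sizes. Then $R_1(\delta_F^*(q),Q_0)>q$ for all sufficiently small $q>0$.*

### 6.2. Size of the excess

The order $M^{-2}$ in Proposition 6.1 is the worst possible.

**Proposition 6.3.** *Let $M\ge2$ and $q\in(0,1)$, and put $r=qe^{1-q}<1$. Under (5.3),*
$$
R_1(\delta_F^*(q),Q_0)\le q+\frac{2r^2}{(1-r)^2(M-1)^2}.
$$

At $q=0.05$ the excess is below $0.045/(M-1)^2$, so it is negligible in large problems. For comparison, Barber and Samworth [2] bound the global-null FDR by $q+2q^2$ for independent $p$-values that are valid only on average. In that setting, which has no size condition, they attain $q+q^2/4$ for every $M\ge2$ and $q\le2/3$.

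### 6.3. Restoring exact control

Let $\tilde\delta_F(q)$ agree with $\delta_F^*(q)$ when the Simes test [15] rejects, that is, when the ordered $p$-values satisfy $S_{(k)}\le qk/M$ for some $k$. Otherwise let it reject nothing.

**Corollary 6.1.** *If (5.2) holds at every $Q\ne Q_0$, then $R_1(\tilde\delta_F(q),Q)\le q$ for all $q\in[0,1]$ and all $Q\in\mathcal Q$.*

The modified MDF thus satisfies the published conclusion under the published hypothesis. With the Šidák sizes it is still the BH procedure.

## 7. Summary and concluding remarks

Strong FWER control by $\delta_S^*$ follows from a comparison with one nonrandom level. FDR control by $\delta_F^*$ follows from setting one $p$-value to zero. Neither argument uses optimality of the sizes.

We have not proved Theorem 7.1 of [12] as printed, since its assertion at $Q_0$ is false for every $M\ge2$ and $q\in(0,1)$. Its assertion at every other law is contained in Theorem 5.1. At $Q_0$ we have determined the order in $M$ of the largest excess, but not the sharp constant.

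## Supplement: proofs

### A. The two control theorems

**Proof of Theorem 5.1.** Let $K=T(\alpha^*)$ be the number of rejections. Fix $m\in\mathcal M_0$, and let $K_m$ be the number of rejections when $S_m$ is replaced by $0$. Then $K_m\ge1$, and $K_m$ is independent of $S_m$.

Suppose that $H_{m0}$ is rejected. The replacement then leaves $T$ unchanged on $[\alpha^*,1]$, so it changes neither $\alpha^*$ nor $K$. Since $\eta_m\le c_m\eta_\bullet$ on $[0,1]$ by continuity,
$$
S_m\le\eta_m(\alpha^*)\le c_m\eta_\bullet(\alpha^*)\le c_mqK=c_mqK_m .
$$
Conditioning on $K_m$ in each term therefore gives
$$
R_1(\delta_F^*(q),Q)\le\sum_{m\in\mathcal M_0}E_Q\,\frac{I\{S_m\le c_mqK_m\}}{K_m}\le q\sum_{m\in\mathcal M_0}c_m .
$$
Under (5.2), take $c_m=1/|\mathcal M_0|$; the sum is zero if $\mathcal M_0$ is empty. ∎

**Proof of Theorem 4.1.** Put $G(\alpha)=\prod_{m\in\mathcal M_0}[1-\eta_m(\alpha)]$, and let $a$ be the largest $\alpha\in[0,1]$ with $G(\alpha)\ge1-q$. The event
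$$
B=\{S_m>\eta_m(a)\text{ for all }m\in\mathcal M_0\}
$$
has probability at least $G(a)\ge1-q$. It suffices to show that $\alpha^\dagger\le a$ on $B$, since no true null is then rejected on $B$.

This is trivial if $a=1$. Otherwise, on $B$, continuity gives $S_m>\eta_m(\alpha)$ for all $m\in\mathcal M_0$ and all $\alpha>a$ close enough to $a$. For such $\alpha$, the product in (4.1) is at most $G(\alpha)<1-q$. Hence $\alpha^\dagger\le a$. ∎

### B. The optimal sizes

**Proof of Proposition 3.1.** (i) A continuous function is being maximized on a nonempty compact set.

(ii) By strict concavity of $\sum_m\log(1-x_m)$, the midpoint of two distinct optimal vectors satisfies the constraint strictly. It is optimal by concavity of the $\rho_m$. A small increase of one coordinate keeps it feasible, hence in $[0,\alpha]^M$, and increases the objective. This is a contradiction.

(iii) Any other feasible $y$ has $\sum_m\log(1-y_m)\ge\sum_m\log(1-x_m)$. Therefore
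$$
\sum_m\rho_m(y_m)\le\sum_m\{\rho_m(y_m)+\lambda\log(1-y_m)-\lambda\log(1-x_m)\}<\sum_m\rho_m(x_m).\qquad∎
$$

### C. The global null

For $0\le k\le M$, put
$$
\tau_k=\max\{\alpha\in[0,1]:\eta_\bullet(\alpha)\le qk\},\qquad t_{mk}=\eta_m(\tau_k),\qquad N(k)=T(\tau_k).
$$
The number of rejections $K=T(\alpha^*)$ satisfies
$$
\alpha^*\le\tau_K,\qquad K=\max\{k:N(k)\ge k\}. \tag{C.1}
$$
Indeed, $\eta_\bullet(\alpha^*)\le qK$ gives $\alpha^*\le\tau_K$, and hence $N(K)\ge K$. Conversely, if $N(k)\ge k$, then $\tau_k$ belongs to the set in (5.1), so $K\ge N(k)\ge k$. At $Q_0$ the FDR is $\mathbf P(K\ge1)$.

We use one published result, the identity of Simes [15]. For $q\in[0,1]$, the set
$$
A=\{v\in[0,1]^M:v_{(k)}>qk/M\text{ for all }1\le k\le M\}
$$
has volume $1-q$, where $v_{(1)}\le\dots\le v_{(M)}$ are the ordered coordinates.

**Proof of Proposition 6.1.** We arrange that the region of no rejections is an affine image of $A$ with determinant less than one.

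*The model.* Put $\varepsilon=q(1-q)/(2M)$, so that
$$
\varepsilon\le q/M,\qquad q\le1-4\varepsilon,\qquad 5\varepsilon\le1/M.
$$
Define
$$
\kappa_1=\dots=\kappa_{M-1}=1-\frac{\varepsilon}{M-1},\qquad \kappa_M=1+\varepsilon,\qquad p=1-3\varepsilon,\qquad \ell_m=\frac{1+2\varepsilon}{\kappa_m}.
$$
Then $\sum_m\kappa_m=M$, $\ell_m>1$, and $p\ell_m\le(1-3\varepsilon)(1+2\varepsilon)/(1-\varepsilon)<1$.

Let $X_m$ have success probability $p$ under the null and $p\ell_m$ under the alternative. With randomizer $U_m$, the $p$-value is $pU_m$ if $X_m=1$ and $p+(1-p)U_m$ otherwise. Under $Q_0$, the vector $S=(S_1,\dots,S_M)$ is uniform on $[0,1]^M$. The ROC function $\rho_m$ has slope $\ell_m$ on $[0,p]$ and slope $\ell_m'=(1-p\ell_m)/(1-p)\in(0,1)$ on $[p,1]$.

*The optimal sizes.* For $u<1$, put
$$
\lambda=(1+2\varepsilon)(1-u),\qquad y_m(u)=1-\kappa_m(1-u)=1-\lambda/\ell_m.
$$
The function $\rho_m(s)+\lambda\log(1-s)$ is strictly concave on $[0,1)$. Its one-sided derivatives show that its maximizer is
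$$
x_m(u)=\max\{0,\ \min(p,y_m(u)),\ 1-\lambda/\ell_m'\}.
$$
Each $x_m$ is continuous and nondecreasing, vanishes for sufficiently negative $u$, and tends to $1$ as $u\uparrow1$. By Proposition 3.1(iii), the vectors $x(u)$ are the unique optimal vectors at all levels in $[0,1)$. At level $1$ the unique optimum is $(1,\dots,1)$. Each $\eta_m$ is therefore nondecreasing and maps onto $[0,1]$, which gives Condition (S).

*The size condition.* For $0\le u<1$ we have $|y_m(u)-u|\le\varepsilon$. If $u\le1-4\varepsilon$, then $y_m(u)\le y_m(1-4\varepsilon)\le p$, so
$$
x_m(u)=\max\{0,y_m(u)\}. \tag{C.2}
$$
In this range $x_M\le x_1=\dots=x_{M-1}$, which gives (5.3). If $u\ge1-4\varepsilon$, then every $x_m(u)\ge1-5\varepsilon\ge1-1/M$. The sizes then sum to at least $M-1$, and (5.3) holds again.

*The FDR.* For $1\le k\le M$, the point $qk/M$ lies in $[\varepsilon,1-4\varepsilon]$. By (C.2), $x_m(qk/M)=y_m(qk/M)\ge0$, and these numbers sum to $qk$. As all the sizes are nondecreasing, their sum determines them, so $t_{mk}=y_m(qk/M)$.

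By (C.1), $K=0$ exactly when $S$ lies in the image of $A$ under the affine map $v\mapsto(1-\kappa_m(1-v_m))_{m\in\mathcal M}$. This image is contained in $[0,1]^M$, because $A\subset(q/M,1]^M$ and $y_m(q/M)\ge0$. Consequently,
$$
R_1(\delta_F^*(q),Q_0)=1-(1-q)\prod_m\kappa_m .
$$
Since $\varepsilon\le1/16$,
$$
\prod_m\kappa_m\le(1+\varepsilon)e^{-\varepsilon}=1-\int_0^\varepsilon te^{-t}\,dt\le1-\varepsilon^2/3.
$$
The FDR is thus at least $q+(1-q)\varepsilon^2/3$, as claimed. ∎

**Proof of Proposition 6.2.** Let $\Phi$ and $\phi$ be the standard normal distribution function and density. At $s=1-\Phi(z)$ we have $\rho_m'(s)=\exp(\gamma_mz-\gamma_m^2/2)$. By Proposition 3.1(iii) with $\lambda=e^w$, the optimal sizes are $x_m=1-\Phi(z_m)$, where
$$
\gamma_mz_m-\gamma_m^2/2+\log\Phi(z_m)=w,\qquad w\in\mathbb R.
$$
They decrease continuously from $1$ to $0$ as $w$ increases, so Condition (S) holds.

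As $w\to\infty$, we have $z_m\sim w/\gamma_m$ and $dz_m/dw\to1/\gamma_m$. Since $\phi(z)/(1-\Phi(z))\sim z$, it follows that
$$
\frac{d}{dw}\log\frac{x_2}{x_1}\sim-w(\gamma_2^{-2}-\gamma_1^{-2})\longrightarrow-\infty .
$$
Thus $\eta_2(\alpha)/\eta_\bullet(\alpha)$ is strictly increasing for small $\alpha>0$ and tends to $0$ as $\alpha\downarrow0$.

Put $a_m=t_{m1}$ and $d_m=t_{m2}-t_{m1}$, so that $a_1+a_2=d_1+d_2=q$. For small $q$, the preceding paragraph gives
$$
\frac{a_2}{q}<\frac{a_2+d_2}{2q}<\frac14.
$$
Hence $a_2<d_2<q/2$, and so $d_1d_2>a_1a_2$. By (C.1), $\mathbf P(K\ge1)=q-a_1a_2+d_1d_2>q$. ∎

**Proof of Proposition 6.3.** Put $b=q/(M-1)$. For $1\le k\le M$, the numbers $1-t_{mk}/(bk)$ are nonnegative by (5.3), and their sum over $m$ is at least $1$. We may therefore choose $v_m(k)\ge0$ with
$$
\sum_mv_m(k)=1,\qquad t_{mk}\le bk\{1-v_m(k)\}.
$$
Let $K_m$ be as in Part A. If $H_{m0}$ is rejected, then $K=K_m$, and $S_m\le t_{mK_m}$ by (C.1). Conditioning on $K_m$ and using $Mb=q+b$, we obtain
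$$
R_1(\delta_F^*(q),Q_0)\le\sum_mE\frac{t_{mK_m}}{K_m}\le q+b\Big\{1-\sum_mEv_m(K_m)\Big\}. \tag{C.3}
$$

Let $N_m(k)=N(k)-I\{S_m\le t_{mk}\}$. By (C.1), $K_m=\max\{k\le M:1+N_m(k)\ge k\}$. Define also
$$
L=\max\{k\le M:1+N(k)\ge k\},\qquad L_m=\max\{k\le M:2+N_m(k)\ge k\}.
$$
If $S_m>t_{mL}$, then $K_m=L$, because $N_m\le N$ with equality at $L$. If $S_m\le t_{mL}$, then $L_m=L$, because $1+N(k)=2+N_m(k)$ for $k\ge L$. In either case,
$$
v_m(L)\le v_m(K_m)+v_m(L_m)I\{S_m\le bL_m\}.
$$
Sum over $m$ and take expectations. The left side sums to $1$, while $L_m$ is at least $2$ and is independent of $S_m$. Hence
$$
1-\sum_mEv_m(K_m)\le b\sum_mE\{L_mv_m(L_m)\}\le b\sum_{k=2}^Mk\max_m\mathbf P(L_m=k). \tag{C.4}
$$

The variable $N_m(k)$ is a sum of independent indicators with total mean at most $qk$. By Markov's inequality,
$$
\mathbf P(L_m=k)\le\mathbf P\{N_m(k)\ge k-2\}\le q^{k-2}E\,q^{-N_m(k)}\le q^{k-2}e^{(1-q)k}=r^k/q^2 .
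$$
Combining this with (C.3) and (C.4) bounds the excess over $q$ by
$$
\frac1{(M-1)^2}\sum_{k\ge2}kr^k=\frac{r^2(2-r)}{(1-r)^2(M-1)^2}\le\frac{2r^2}{(1-r)^2(M-1)^2}.\qquad∎
$$

**Proof of Corollary 6.1.** The preliminary test either leaves the false discovery proportion unchanged or makes it zero. Theorem 5.1 therefore covers every $Q\ne Q_0$.

At $Q_0$, the FDR is at most the probability that the Simes test rejects. By (C.1), this probability is the FDR of rule (5.1) with the equal sizes $\eta_m(\alpha)=\alpha$. Theorem 5.1 with $c_m=1/M$ bounds it by $q$. ∎

## References

1. Armstrong, T. B. (2022). False discovery rate adjustments for average significance level controlling tests. arXiv:2209.13686.
2. Barber, R. F. and Samworth, R. J. (2025). False discovery rate control with compound p-values. arXiv:2507.21465.
3. Benjamini, Y. and Hochberg, Y. (1995). Controlling the false discovery rate: a practical and powerful approach to multiple testing. *J. Roy. Statist. Soc. Ser. B* **57**, 289–300.
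4. Benjamini, Y. and Yekutieli, D. (2001). The control of the false discovery rate in multiple testing under dependency. *Ann. Statist.* **29**, 1165–1188.
5. Blanchard, G. and Roquain, E. (2008). Two simple sufficient conditions for FDR control. *Electron. J. Stat.* **2**, 963–992.
6. Döhler, S. (2016). A discrete modification of the Benjamini–Yekutieli procedure. arXiv:1612.04838.
7. Döhler, S., Durand, G. and Roquain, E. (2017). Improving the Benjamini–Hochberg procedure for discrete tests. arXiv:1706.08250.
8. Ferreira, J. A. and Zwinderman, A. H. (2006). On the Benjamini–Hochberg method. *Ann. Statist.* **34**, 1827–1849.
9. Heller, R. and Gur, H. (2011). False discovery rate controlling procedures for discrete tests. arXiv:1112.4627.
10. Heyse, J. F. (2011). A false discovery rate procedure for categorical data. In *Recent Advances in Biostatistics*, 43–58. World Scientific.
11. Holm, S. (1979). A simple sequentially rejective multiple test procedure. *Scand. J. Statist.* **6**, 65–70.
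12. Peña, E. A., Habiger, J. D. and Wu, W. (2011). Power-enhanced multiple decision functions controlling family-wise error and false discovery rates. *Ann. Statist.* **39**, 556–583. arXiv:0908.1767.
13. Peña, E. A., Habiger, J. D. and Wu, W. (2010). Classes of multiple decision functions strongly controlling FWER and FDR. Preprint, arXiv:1007.2612.
14. Roquain, E. and van de Wiel, M. A. (2009). Optimal weighting for false discovery rate control. *Electron. J. Stat.* **3**, 678–711.
15. Simes, R. J. (1986). An improved Bonferroni procedure for multiple tests of significance. *Biometrika* **73**, 751–754.
16. Wang, R. (2022). Elementary proofs of several results on false discovery rate. arXiv:2201.09350.
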